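\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\begin{document}
\title{Unconditional scalefree hardness for the random Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frieze and Pegden proved that if $\PP\neq\NP$, then polynomial-time scalefree
TSP heuristics lose a constant factor on random Euclidean instances. We replace
the complexity assumption, and all bounds on running time, by a nearly sharp
bound on the number of points that one comparison may involve. This gives
unconditional results for the greedy, nearest neighbor and three insertion
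heuristics. We also prove the conclusion for a steepest-descent form of
$k$-opt, for every $k$, and for Lin--Kernighan with neighbor lists, started for
example from the greedy tour. Finally, we show that the conclusion for the whole
class of Frieze and Pegden implies $\PP\neq\NP$, and that $4$-opt from a random
tour is asymptotically optimal under a suitable pivot rule.
\end{abstract}
\maketitle

\section{Introduction}
We prove, with no complexity-theoretic assumption, that many standard
heuristics for the Euclidean TSP lose a constant factor on random instances.
Fix $d\ge2$, let $t=n^{1/d}$, and let $X_n$ be a sequence of $n$ independent
uniform points of $[0,t]^d$. Write $\ell(T)$ for the length of a tour or path
$T$, and $\OPT$ for the length of a shortest tour through $X_n$. Then
$\OPT=O(n)$ always \cite{Few}, and $\OPT=\Theta(n)$ w.h.p.\ \cite{BHH}. We call
a heuristic $H$ \emph{asymptotically suboptimal} if there are $\e_H,c_H>0$ such
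that, for all large $n$,
\[
\Pr\big(\ell(H(X_n))\ge(1+\e_H)\OPT\big)\ge1-e^{-c_Hn}.
\]

Karp's dissection algorithm \cite{Karp} is efficient and is not asymptotically
suboptimal. Frieze and Pegden \cite{FP} identified a feature that separates it
from simpler methods. Roughly, they call a heuristic \emph{scalefree} if its
route through a small isolated cluster appears on a list which can be computed
from the cluster in polynomial time, by comparing sums of distances. They proved
that if $\PP\ne\NP$, then every polynomial-time scalefree heuristic w.h.p.\
exceeds the optimum by a factor $1+\e_H$ on a discretization of $X_n$. Two
questions remain. Is the assumption $\PP\neq\NP$ needed? And does the conclusion
hold for the $k$-opt and Lin--Kernighan heuristics, as is asked in
\cite[Section 6]{FP}?

We call the procedure that produces the list a \emph{simulator}, and we ignore
its running time. On inputs of $m$ points we measure instead its \emph{arity}
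$\kappa(m)$, the number of points involved in one comparison, and its
\emph{multiplicity} $\lambda(m)$, the number of listed paths with a given pair
of ends. Precise definitions are in Section \ref{s.def}. Our main result is the
following.

\begin{theorem}\label{t.main}
Let $H$ be scalefree, with a simulator of arity $\kappa$ and multiplicity
$\lambda$. If
\[
\sup_m\Big(m-(\kappa(m)+3)\log_2(2\lambda(m))\Big)=\infty,
\]
then $H$ is asymptotically suboptimal.
\end{theorem}

This applies to every heuristic that is scalefree in the sense of \cite{FP} and
whose simulator compares sums of $o(m/\log m)$ distances. In particular, Greedy,
Nearest Neighbor, and Nearest, Farthest and Random Insertion are asymptotically
suboptimal. The hypothesis is close to best possible. When $\lambda=1$ it asks
only that $m-\kappa(m)$ be unbounded, while an exact solver is scalefree with
$\lambda=1$ and $\kappa(m)=m$.

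\bigskip

We turn to improvement heuristics. A \emph{$j$-exchange} replaces exactly $j$
edges of a tour to give another tour. Its \emph{gain} is the decrease in length,
and it is \emph{improving} if the gain is positive. By \emph{nested steepest
$k$-opt} we mean the following rule: find the least $j\le k$ for which an
improving $j$-exchange exists, make a $j$-exchange of largest gain, and repeat.
This is variable neighborhood descent \cite{HM}. For $k=2$ it is the usual
best-improvement $2$-opt.

Given $K$, call an edge a \emph{candidate} if one end is among the $K$ nearest
neighbors of the other. An exchange, of any size, is \emph{$K$-restricted} if at
most one of its new edges is not a candidate. The sequential moves of $2$-opt,
$3$-opt and Lin--Kernighan \cite{LK} with neighbor lists \cite{JM} are of this
kind, since only the closing edge is not drawn from the lists.

The \emph{strictly} scalefree heuristics in the next theorem correspond to the
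first definition of \cite{FP}. They include Greedy and Nearest Neighbor.

\begin{theorem}\label{t.local}
Let $H$ be strictly scalefree, and fix $k\ge 2$ and $K\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa(m)=o(m/\log m)$ and $\lambda(m)=m^{O(1)}$, then $H$ followed by
nested steepest $k$-opt is scalefree and asymptotically suboptimal.
\item $H$ followed by any sequence of $K$-restricted exchanges, however chosen,
is asymptotically suboptimal.
\end{enumerate}
\end{theorem}

In the other direction, Greedy and Nearest Neighbor \cite{FP3} and all $2$-opt
local optima \cite{CKT} are w.h.p.\ within a constant factor of optimal.
Cohen-Addad and Mathieu \cite{CM} showed that in the plane, exchanges of
$\e^{-O(1)}$ edges achieve a factor $1+\e$. By Theorem \ref{t.local}(a), the
exchange size in such a guarantee cannot be bounded independently of $\e$.
Manthey and van Rhijn \cite{MvR} found very long local optima on random points
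for the weaker heuristic that only removes crossings.

One would like to drop the arity condition from Theorem \ref{t.main} for
polynomial-time simulators, and to treat $k$-opt under every pivot rule. The
first of these would separate $\PP$ from $\NP$. The second is impossible if the
initial tour is random.

\begin{theorem}\label{t.limits}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\PP=\NP$, then some polynomial-time heuristic which is scalefree in
the sense of \cite[Definition 2.5]{FP} always returns an optimal tour.
\item Starting from the tour that visits $X_n$ in input order, one can w.h.p.\
find in polynomial time a sequence of improving exchanges, each of at most four
edges, that reaches a tour of length $(1+o(1))\OPT$.
\end{enumerate}
\end{theorem}

Thus the conclusion of the main theorem of \cite{FP} is equivalent to its
hypothesis $\PP\neq\NP$.

\section{Scalefreeness and arity}\label{s.def}
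Inputs are sequences of points, and subsets inherit the input order. Balls are
open. An \emph{$\eta$-perturbation} moves each point by less than $\eta$. Points
are in \emph{general position} if no nontrivial sum of their distances with
coefficients in $\{0,\pm1\}$ vanishes. This holds almost surely for $X_n$, as
each such sum is a nonzero analytic function on the connected set of sequences
of distinct points. A \emph{pass} of a tour through a proper subset $W$ is a
maximal subpath inside $W$. Its \emph{neighbors} are the vertices just before
and after it.

\begin{definition}
A \emph{query of arity $\kappa$} is a function of $\kappa$ specified terms of a
sequence of points which is locally constant on a dense open subset of
$(\mathbb R^d)^\kappa$. A \emph{simulator} assigns to each sequence of $m$
points in general position a list of paths, written as sequences of indices. It
has \emph{arity} $\kappa(m)$ if the list is determined by the answers to a fixed
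finite set of queries of arity at most $\kappa(m)$. It has \emph{multiplicity}
$\lambda(m)\ge1$ if at most $\lambda(m)$ listed paths have any given pair of
ends.
\end{definition}

The sign of any continuous function of $\kappa$ points is a query. So
comparisons of sums of distances are allowed, as are tests of angles or
orientations.

\begin{definition}\label{d.strict}
$H$ is \emph{strictly scalefree} if there are $R>1$ and a simulator $A$ with the
following property. Let $S=X\cap B(p,r)$ be a nonempty proper subset of the
input $X$, in general position, and suppose that $B(p,Rr)$ contains no other
point of $X$. Then $H(X)$ makes exactly one pass through $S$, and this pass is
listed in $A(S-p)$.
\end{definition}

\begin{fact}[\cite{FP}]
Greedy and Nearest Neighbor are strictly scalefree, with $\kappa=4$ and
$\lambda=2$.
\end{fact}
\begin{proof}
Take $R=4$, so that every edge inside $S$ is shorter than every edge leaving it.
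Greedy builds the greedy Hamilton path of $S$ before it considers an edge
leaving $S$. Nearest Neighbor exhausts $S$ once it arrives there, so its
simulator can try each starting point. Both only compare pairs of distances.
\end{proof}

The general definition asks for a prediction only when the cluster lies in a
prescribed frame, and the tour already treats the frame well.

\begin{definition}\label{d.sf}
$H$ is \emph{scalefree} if there are $R\ge1$, $\e>0$, a finite sequence $Y$ in
$B(0,R)\setminus\{0\}$ (the \emph{frame}) and a simulator $A$, such that each
input $X$ has an exceptional subset of bounded size for which the following
holds at every $p$.

\textbf{If:}
\begin{enumerate}[label=(\alph*)]
\item $X\cap B(p,R)$ is in general position and has no exceptional point. It
consists of an $\e$-perturbation $Y'$ of $p+Y$, followed in input order by a
nonempty set $S\subseteq B(p,\e)$.
\item $H(X)$ makes exactly one pass $Q$ through $Y'\cup S$, and exactly one pass
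$P$ through $S$.
\item If $v,w$ are the neighbors of $Q$, then $v-p$ and $w-p$ make angles less
than $\e$ with $e_1$, and $vQw$ is within $\e$ of the shortest path from $v$ to
$w$ through $Y'\cup S$.
\end{enumerate}

\textbf{Then:} $P$ is listed in $A((Y'\cup S)-p)$.
\end{definition}

This is a relaxation of \cite[Definition 2.5]{FP}: a heuristic satisfying that
definition satisfies ours, after moving the frame slightly and decreasing $\e$
if necessary. A strictly scalefree heuristic is scalefree with $Y=\varnothing$.
So is an exact solver, whose simulator lists the shortest Hamilton path for each
pair of ends.

An insertion heuristic starts from a triangle and repeatedly inserts a new point
into the edge where this is cheapest. Nearest and Farthest Insertion choose the
point nearest to, or farthest from, the set of points already present. Random
Insertion takes the points in input order.

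\begin{fact}
Nearest, Farthest and Random Insertion are scalefree, with $\kappa=5$ and
$\lambda=O(m)$.
\end{fact}
\begin{proof}
The initial triangle is exceptional. Let $Y$ consist of a finite
$\frac1{10}$-net of the unit sphere containing $\pm e_2$, and the points
$ie_2/2$ for $2<|i|\le2J$. Choose $J$ large, then $R$ large and $\e$ small.
Assume (a)--(c), with $p=0$.

Both ends of $Q$ lie in $Y'$. Otherwise $\ell(Q)\ge\ell(P)+3J-1$, while there is
a path through $Y'\cup S$ from bottom to top of length $\ell(P)+2J+O_d(1)$. The
choice of ends affects the edges to $v$ and $w$ by only $O(1)$, so this would
contradict (c).

Consider the moment when the last point of $Y'$ is inserted. At most one point
of $S$ is then present. For Random Insertion this follows from (a). For Farthest
Insertion, once one point of $S$ is present the rest are within $2\e$ of it, and
must wait for $Y'$. For Nearest Insertion, each point outside $B(0,R)$ is closer
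to $Y'$ than to $S$, so $Y'$ is reached first. It is then exhausted before $S$
is reached, because $Y'$ is connected by steps shorter than $0.6$ and lies at
distance more than $0.9$ from $S$.

Insertions preserve cyclic order. Hence from this moment the present points of
$Y'\cup S$ form a subpath with the same ends as $Q$, and each further point of
$S$ is inserted into the cheapest edge of that subpath. The order of these
insertions is determined by $Y'\cup S$. The simulator tries the $O(m)$
possibilities for the subpath at that moment and completes each one. Each
comparison involves at most five points.
\end{proof}

\section{Proof outline}
As in \cite{FP,FP2}, we use that $X_n$ contains linearly many isolated
approximate copies of any fixed configuration. It suffices to find one
configuration on which $H$ always wastes a fixed length.

In \cite{FP} the configuration encodes an instance of an $\NP$-complete problem
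on which the simulator errs. We use a row of $s$ thin ladders instead. Each
ladder has two zigzag traversals of equal length, as in Papadimitriou's
$2$-chains \cite{Pap}, so $2^s$ paths tie for shortest. If each ladder has more
than $\kappa$ points, then the ties put no constraint on any $\kappa$ points.
Thus at a generic tied configuration no query is about to change its answer, and
the simulator returns one list for all nearby configurations. If $2^s>\lambda$,
we break the ties in favor of a path missing from that list. A surrounding
configuration then forces hypotheses (b) and (c) of Definition \ref{d.sf},
unless the tour wastes length anyway.

For $k$-opt there is a further difficulty, since a gain elsewhere in the tour
might pay for a change inside the cluster. We enclose the cluster in a spherical
shell, and show that every exchange of this sort is beaten by another one of no
greater size.

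\section{Asymptotic length of heuristics of small arity}
For points $o,v,w$, let $\Delta_o(v,w)=|v-o|+|w-o|-|v-w|$, and write
$\Delta=\Delta_0$. The law of cosines gives
\begin{equation}\label{e.delta}
\Delta_o(v,w)\ge\tfrac12\min\{|v-o|,|w-o|\}\,(1+\cos\angle vow).
\end{equation}
Given distinct edges $v\to w$ and $z\to z'$ of an oriented tour, we may replace
them by $vz$ and $wz'$. Every $2$-exchange has this form. By the triangle
inequality, its gain is at most twice the length of either removed edge.

\subsection{Tight tours}
A \emph{rerouting} of a set $Z$ replaces the passes through $Z$ by disjoint
paths which cover $Z$ and have the same pairs of ends. The result is a tour, and
disjoint sets can be rerouted simultaneously. A tour is \emph{$c$-tight} on $Z$
if it makes at most two passes through $Z$ and no rerouting of $Z$ gains $c$ or
more.

\begin{lemma}\label{l.short}
Suppose that a tour makes at least two passes through $W\subseteq B(o,r)$, and
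that one has neighbors $v,w$. Then moving that pass next to another gains at
least $\Delta_o(v,w)-6r$.
\end{lemma}
\begin{proof}
Replacing the two edges at the ends of the pass by $vw$ gains at least
$\Delta_o(v,w)-2r$. Splicing the pass in at an end of another pass costs at most
$4r$.
\end{proof}

This move is a rerouting of any set that contains $W$ and the neighbors of all
passes through $W$.

Let $Z$ be a finite sequence in $B(0,r)$, and let $\rho=100(r+1)$. Let $Z^+$ be
$Z$ followed by finitely many points, possibly none, at distance $\rho+2$ from
$0$. There is a \emph{copy} at $z$ if $X_n\cap B(z,\rho+4)$ is an
$\eta$-perturbation of $z+Z^+$. A tour is $c$-tight on the copy if it is
$c$-tight on the part that corresponds to $Z$.

\begin{lemma}\label{l.count}
Given $Z^+$ and $\eta,c\in(0,1)$, there is $c'>0$ such that the following holds
with probability at least $1-e^{-c'n}$ for large $n$. There is a family of at
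least $c'n$ copies in disjoint balls, and every tour that is $c$-tight on at
most half of them has length at least $(1+c')\OPT$.
\end{lemma}
\begin{proof}
Fix $\Theta(n)$ disjoint balls of radius $\rho+4$ in the cube. Each holds a copy
with probability bounded away from $0$. Moving one point changes the number of
copies by at most $2$, so the bounded differences inequality gives the first
assertion.

Suppose a tour fails to be tight on half of the copies. If a quarter of the
copies have a rerouting of gain $c$, make all these reroutings. Otherwise a
quarter of the copies are entered by at least three edges of the oriented tour.
Among the tails of three such edges, two subtend an angle of at most $2\pi/3$ at
$z$. By \eqref{e.delta}, the $2$-exchange on these two edges gains at least
$\rho/4-4(r+1)\ge1$. It alters edges at no more than two other copies, so we can
make linearly many such exchanges in turn. In both cases the tour has length
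$\OPT+\Omega(n)$, and $\OPT=O(n)$.
\end{proof}

\subsection{The set $Z(M)$}
Given $R$, $\e$ and $m$, choose $D$, an integer $J$, and $\Lambda$, each
sufficiently large in terms of what precedes it. Put
\[
\Gamma=\{De_1+je_2:\ j\in\mathbb Z,\ |j|\le J\},\qquad
p_i=\Lambda(ie_1+i^2J^{-2}e_2)\quad(1\le i\le5).
\]
For a sequence $M$ of $m$ points in $B(0,R)$, let
\[
Z(M)=\bigcup_{i=1}^5\big(p_i+(M\cup\Gamma)\big),
\]
ordered so that each translate of $M$ keeps its order. This set plays the role
of $\Pi^3_H$ in \cite{FP}.

\begin{lemma}\label{l.force}
Let $Z'$ be a $\frac1{100J}$-perturbation of $Z(M)$, with parts $M_i$ and
$\Gamma_i$. If a tour is $1$-tight on $Z'$, then for some $i$ it makes exactly
one pass through $M_i$. Moreover, each neighbor $v$ of this pass lies in
$\Gamma_i$, and $v-p_i$ makes an angle less than $\e$ with $e_1$.
\end{lemma}
\begin{proof}
At most four edges leave $Z'$, so some $G_i=M_i\cup\Gamma_i$ meets none of them.
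All neighbors of passes through $G_i$ then lie in the other sets $G_j$. No three
of the $p_j$ are collinear, so $\Delta_{p_i}$ of two such neighbors tends to
infinity with $\Lambda$. By Lemma \ref{l.short}, there is only one pass $Q$
through $G_i$.

Seen from $G_i$, a neighbor $v$ of $Q$ lies within angle $O(J^{-2})$ of
$\pm e_1$. As $G_i$ has diameter $O(J)$, for $x,x'\in G_i$ we have
\begin{equation}\label{e.ends}
\big||v-x|-|v-x'|\big|\le|\langle x-x',e_1\rangle|+1.
\end{equation}
Below, implicit constants depend only on $R$ and $m$. Let $Q_0$ run up
$\Gamma_i$ with one detour through $M_i$ at the middle. Then
$\ell(Q_0)\le2J+2D+O(1)$. If $Q$ had an end in $M_i$, we would have
$\ell(Q)\ge3J-O(1)$. By \eqref{e.ends}, replacing $Q$ by $Q_0$ would then gain
at least $J-4D-O(1)\ge1$. So both ends of $Q$ lie in $\Gamma_i$, and tightness
and \eqref{e.ends} give $\ell(Q)\le2J+2D+O(1)$.

Suppose that $Q$ makes $r\le m$ passes through $M_i$. Then $Q$ has $2J-r$ edges
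inside $\Gamma_i$, of total length at least $2J-O(1)$. It also has $2r$ edges
between $M_i$ and $\Gamma_i$, each of length at least $D-O(1)$. Thus $r=1$, and
both of these edges have length $D+O(1)$. Their ends in $\Gamma_i$ are therefore
within $O(\sqrt D)$ of $p_i+De_1$, which gives the bound on the angles.
\end{proof}

\subsection{The ladder set}
Fix a unit vector $u$ and constants $r_0>0$ and $0<\theta<1$, and let
\[
\Omega=\{v:\ |v|>r_0,\ |\langle v,u\rangle|<\theta|v|\}.
\]
A Hamilton path $P$ of a set $S$ is \emph{$c$-wasteful} if for all
$v,w\in\Omega$, some path from $v$ to $w$ through $S$ is shorter than $vPw$ by
at least $c$.

\begin{lemma}\label{l.ladder}
Let $A$ be a simulator and $Y$ a finite sequence, let $\delta>0$, and suppose
that
\begin{equation}\label{e.m}
m\ge|Y|+1+(\kappa(m)+3)\log_2(2\lambda(m)).
\end{equation}
Then there are $c>0$ and a nonempty open set $\mathcal U$ of $m$-point sequences
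$(Y',S)$, with $Y'$ a $\delta$-perturbation of $Y$ and $S\subseteq B(0,\delta)$,
such that the following holds. If $(Y',S)\in\mathcal U$ is in general position,
then every Hamilton path of $S$ listed in $A(Y',S)$ is $c$-wasteful.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(m)$ and $\lambda=\lambda(m)$, and let
$s=\lfloor\log_2(2\lambda)\rfloor$, so that $2^s>\lambda$. Take a unit vector
$u'\perp u$ and a small $h>0$. We arrange points in columns $0,1,\dots,L$.
Column $j$ is either the single point $ju$ or the \emph{rung} $\{ju\pm hu'\}$. A
\emph{ladder} is a run of $\lfloor\kappa/2\rfloor+1$ consecutive rungs. Take $s$
ladders, separated and flanked by single points. This uses at most
$s(\kappa+3)+1$ points, so we can append single points until there are $m-|Y|$.

A path can cross a ladder, between the single points on either side, by
traversing the rungs in order and moving parallel to $u$ between them. There are
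two such zigzags, which we label $+$ and $-$. They are mirror images and have
equal length. This gives $2^s$ \emph{standard} paths $P_\sigma$,
$\sigma\in\{+,-\}^s$, from column $0$ to column $L$. All have the same length,
which is $L+O(mh)$.

\smallskip\noindent\textbf{Nonstandard paths.}
Let $\hat v,\hat w$ be unit vectors whose inner products with $u$ lie in
$[-\theta,\theta]$. For a Hamilton path $P$ from $x$ to $y$, put
\[
f(P)=\ell(P)-\langle\hat v,x\rangle-\langle\hat w,y\rangle.
\]
We claim that if $P$ is not standard, then $f(P)$ exceeds the value of $f$ on a
suitably directed standard path by a positive amount independent of
$\hat v,\hat w$. By symmetry, assume that $P$ meets column $0$ before column
$L$. Let $x$ and $y$ be in columns $i$ and $j$.
\begin{itemize}
\item If $(i,j)\ne(0,L)$, then $\ell(P)\ge L+i+(L-j)$, and the excess is at
least $1-\theta-O(mh)$.
\item If $(i,j)=(0,L)$ and $P$ ever moves to an earlier column, then
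$\ell(P)\ge L+2$.
\item Otherwise $P$ takes the columns in order, and uses a diagonal between two
rungs. The excess is at least $\sqrt{1+4h^2}-1$.
\end{itemize}
This proves the claim for small $h$.

Now shrink the configuration toward $0$, obtaining $S_0\subseteq B(0,\delta)$.
Uniformly for $v\in\Omega$, we have
$|v-x|=|v|-\langle v/|v|,x\rangle+O(|x|^2/r_0)$. The excess above scales
linearly and this error quadratically. So if we shrink enough, there are $c>0$
and a neighborhood $\mathcal W$ of $(Y,S_0)$ throughout which every nonstandard
path is $c$-wasteful.

\smallskip\noindent\textbf{Standard paths.}
On $\mathcal W$, let $g_i$ be the length of zigzag $+$ minus the length of
zigzag $-$ in the $i$th ladder. Each point $x$ of that ladder is joined to the
previous column in one zigzag and to the next column in the other. Hence the
derivative of $g_i$, as $x$ moves in direction $u$, is nonzero at $(Y,S_0)$. We
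shrink $\mathcal W$ so that all these derivatives are nonzero throughout it.
Moving $x$ does not affect any other $g_j$.

Let $\mathcal V=\{g_1=\dots=g_s=0\}\subseteq\mathcal W$, which contains
$(Y,S_0)$. Fix one of the queries of $A$, and consider the points of
$\mathcal V$ at which it is locally constant as a function on $\mathcal W$. They
form a relatively open subset of $\mathcal V$, and we claim that this subset is
dense. Starting anywhere in $\mathcal V$, make an arbitrarily small move of the
at most $\kappa$ points read by the query, to a position where it is locally
constant. Each ladder has more than $\kappa$ points, so it has a point which the
query does not read. By the implicit function theorem, small moves of these $s$
points restore $g_1=\dots=g_s=0$. This proves the claim.

There are finitely many queries, so some point of $\mathcal V$ has a
neighborhood in $\mathcal W$ on which all of them are constant. All sequences in
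general position in this neighborhood receive the same list. Since
$2^s>\lambda$, some $P_\sigma$ is not on it. Move one point of each ladder
slightly, staying in the neighborhood, so that the zigzag used by $P_\sigma$
becomes strictly shorter than the other. Let $\mathcal U$ be a small
neighborhood of the resulting sequence. After decreasing $c$, every other
standard path is longer than $P_\sigma$ by at least $c$ on $\mathcal U$, and has
the same ends. So every listed Hamilton path is $c$-wasteful.
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}}
Take $R,\e,Y,A$ from Definition \ref{d.sf}, and choose $m$ satisfying
\eqref{e.m}. These determine $\Gamma$ and the $p_i$. Let $Y_1$ be an
$\e/2$-perturbation of $Y$, consisting of distinct points of
$B(0,R)\setminus\{0\}$, such that no two points of $Y_1\cup\Gamma$ lie on
opposite rays from $0$. Then $\Delta(v,w)\ge c_0>0$ for all $v,w$ sufficiently
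near $Y_1\cup\Gamma$. Choose $u,r_0,\theta$ so that
$Y_1\cup\Gamma\subseteq\Omega$.

Apply Lemma \ref{l.ladder} to $Y_1$, with $\delta$ sufficiently small in terms
of these choices. We may assume $c<\min\{1,\e,c_0/2\}$. Pick $M\in\mathcal U$,
and take $\eta$ sufficiently small, in particular so that all
$\eta$-perturbations of $M$ lie in $\mathcal U$. We use copies of
$Z^+=Z(M)$.

Suppose that $H(X_n)$ is $c$-tight on a copy at $z$ that has no exceptional
point. Let $i$ be given by Lemma \ref{l.force}, put $p=z+p_i$, and write
$M_i=Y'\cup S$. Hypothesis (a) of Definition \ref{d.sf} holds at $p$. There is
one pass through $M_i$, and all neighbors of passes through $S$ lie in
$Y'\cup\Gamma_i$. Two passes through $S$ would give a rerouting of gain
$c_0-6\delta>c$, by Lemma \ref{l.short}. So (b) holds. Hypothesis (c) follows
from Lemma \ref{l.force} and tightness.

The pass through $S$ is therefore listed by $A$, and so it is $c$-wasteful. Its
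neighbors lie in the copy and in $p+\Omega$, which contradicts tightness. Hence
$H(X_n)$ is $c$-tight on only boundedly many of the disjoint copies, and Lemma
\ref{l.count} completes the proof. \qed

\section{Improvement heuristics}
\subsection{A frame for $k$-opt}
Let $H$ be strictly scalefree. We choose constants $\beta,g,\tau,\e$ in that
order, each sufficiently small in terms of $d,k,H$ and all earlier choices.
Along with $\beta$, choose a finite subset $\Sigma$ of the unit sphere such that
\begin{itemize}
\item its points are at least $\beta$ apart, and no two are antipodal;
\item every unit vector is within $C\beta$ of at least $k+3$ of its points,
where $C=C(d,k)$.
\end{itemize}
A slightly perturbed maximal $2\beta$-separated set has these properties. Fix a
unit vector $u$ with $\pm u\notin\Sigma$. Our frame is
$Y=\Sigma\cup\{-\tau u,\tau u\}$, and $R=3$.

Assume hypothesis (a) of Definition \ref{d.sf}, with $p=0$. Let $a,b\in Y'$
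correspond to $-\tau u,\tau u$, and put $W=S\cup\{a,b\}$. The remaining points
of $Y'$ are \emph{shell points}, and the points outside $B(0,3)$ are
\emph{outer}. By our choices, for all shell points $x,y$,
\begin{equation}\label{e.shell}
\Delta(x,y)>2g,\qquad\Delta(x,a)\ge\gamma,\qquad\Delta(x,b)\ge\gamma,
\end{equation}
where $\gamma>0$ does not depend on $\e$. Call a tour \emph{calm} if all its
$2$-exchanges have gain less than $g$.

\begin{lemma}\label{l.shell}
Let $T$ be calm, and let $T^*$ be obtained from $T$ by exchanging at most $k$
edges. Suppose that $vw$ is an edge of $T^*$, that $w$ is outer, and that
$\Delta(v,w)\le g$. Then some $2$-exchange of $T^*$ that removes $vw$ gains at
least $g$. In particular, $T$ has no such edge.
\end{lemma}
\begin{proof}
Let $\omega=w/|w|$, and take $k+3$ shell points within $2C\beta$ of $\omega$.
Call such a point $z$ \emph{blocked} if $T^*$ has an edge $zz'$ with $z'-z$
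within angle $\frac1{10}$ of $-\omega$. This edge is longer than $\frac12$,
because all points within $\frac12$ of $z$ are shell points, and their
directions from $z$ make angles above $\pi/3$ with $-\omega$.

Edges outside $T$ block at most $k$ points. If edges of $T$ blocked three
points, we could orient $T$ so that two of these edges read $z_1\to z_1'$ and
$z_2\to z_2'$. By \eqref{e.delta}, the $2$-exchange on them would gain at least
\[
\Delta(z_1'-z_1,z_2'-z_2)-2|z_1-z_2|\ge\tfrac14-8C\beta>g.
\]
As $T$ is calm, one of our points $z$ is therefore not blocked. Also $z\ne v$,
since $\Delta(z,w)>1$.

Orient $T^*$ so that $v\to w$, and let $z'$ follow $z$. We have
$|v-w|\ge|v|+|w|-g$, $|v-z|\le|v|+|z|$ and $|w-z|=|w|-|z|+O(\beta^2)$. So the
$2$-exchange on $vw$ and $zz'$ gains
\[
|v-w|-|v-z|+|z-z'|-|w-z'|\ge\Delta_z(w,z')-O(\beta^2)-g.
\]
Here $|z-z'|\ge\beta/2$ and $\angle wzz'\le\pi-\frac1{20}$. By \eqref{e.delta},
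$\Delta_z(w,z')\ge\beta/4000$, so the gain is at least $g$.
\end{proof}

For $v\in W$ and any $w$, we have $\Delta(v,w)\le2|v|<g$. So in a calm tour, all
neighbors of passes through $W$ are shell points.

\begin{lemma}\label{l.pin}
If $T$ makes one pass through $S$, and no $2$-exchange of $T$ gains more than
$4\e$, then the neighbors of this pass are $a$ and $b$.
\end{lemma}
\begin{proof}
The tour is calm. If two edges entered $W$, from shell points $x$ and $y$, the
$2$-exchange on them would gain at least $\Delta(x,y)-8\tau>g$. So there is one
pass through $W$. If $S$ is at an end of it, then up to symmetry the tour reads
$x,S,a,b$ with $x$ a shell point. Reversing the segment $S,a$ gains
\[
|x|+2\tau-|x-a|-\tau-O(\e)\ge\gamma-O(\e)>4\e,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l.inner}
Suppose that $T$ contains a Hamilton path $P$ of $W$ from $a$ to $b$, and that a
step $T\to T'$ of nested steepest $k$-opt removes an edge of $P$. Then the step
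replaces $P$ by another such path and changes nothing else.
\end{lemma}
\begin{proof}
Let the step be a $j$-exchange. If $j=2$, its gain is at most $5\tau$ and is the
largest available. If $j>2$, there is no improving $2$-exchange. Either way $T$
is calm, so $P$ is attached by edges $xa$ and $yb$ to distinct shell points
$x,y$.

For a tour $T^*$, let $\|T^*\|$ be the number of edges of $T$ that it lacks. We
use two facts.
\begin{enumerate}[label=(\roman*)]
\item If $\|T^*\|\le j$, then $\ell(T^*)\ge\ell(T')$.
\item If $\|T^*\|<j$, and $T^*$ has an edge $vw$ with $w$ outer and
$\Delta(v,w)\le g$, then $\ell(T^*)\ge\ell(T')+g$.
\end{enumerate}
Fact (i) is the pivot rule. In (ii), the edge $vw$ is not in $T$. The exchange
given by Lemma \ref{l.shell} therefore removes at most one more edge of $T$, and
we apply (i) to its result.

\smallskip\noindent\textbf{Case 1:} \emph{$T'$ makes one pass $P'$ through $W$,
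with ends $a,b$.}
Let $T_1$ be $T$ with $P$ replaced by $P'$, and let $T_2$ be $T'$ with $P'$
replaced by $P$. Then $\|T_1\|+\|T_2\|=j$, and the gains of $T_1$ and $T_2$ over
$T$ add up to that of $T'$. Since $\|T_1\|>0$, minimality of $j$ shows that
$T_2$ is not an improvement. So $T_1$ is one, whence $\|T_1\|=j$ and $T_2=T$.
This is the conclusion of the lemma. We show that the other cases cannot occur.

\smallskip\noindent\textbf{Case 2:} \emph{$T'$ makes one pass $P'$ through $W$,
with an end in $S$.}
Form $T^*$ from $T'$ by replacing $P'$ with $P$. If $a$ or $b$ is an end of
$P'$, direct $P$ so that this end keeps its outside neighbor. Then $T^*$ keeps
all edges of $T\cap T'$ and regains an edge of $P$, so $\|T^*\|<j$.

The tours $T'$ and $T^*$ differ in $O(k)$ edges. So, with error $O(k\e)$, we may
compare them as if $S$ were at $0$ and $a,b$ at $\mp\tau u$. Then
$\ell(P)=2\tau$, while $\ell(P')$ is at least $2\tau$ plus $\tau$ for each end
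in $S$. Let $w$ be the outside neighbor of such an end, and say that $T^*$ joins
$w$ to $b$. This end contributes $\tau+|w|-|w-b|=\Delta(w,b)\ge0$ to the
difference. Hence
\[
\ell(T')-\ell(T^*)\ge\Delta(w,b)-O(k\e).
\]
If $w$ is a shell point, this contradicts (i) and \eqref{e.shell}. If $w$ is
outer, it contradicts (ii), applied to the edge $bw$.

\smallskip\noindent\textbf{Case 3:} \emph{$T'$ makes $r\ge2$ passes through
$W$.}
Now $T'$ lacks at least $r-1$ edges of $P$. Call a pass $Q$ \emph{admissible} if
it is attached by $xa$ or $yb$, or if neither of these edges is in $T'$. For
admissible $Q$, form $T_Q$ as follows. Delete each other pass and join its two
neighbors. Then replace $Q$ by $P$, keeping whichever of $xa,yb$ attached $Q$.

This regains all of $P$ and loses at most one edge of $T\cap T'$. So
$\|T_Q\|\le j$, and equality requires that $r=2$ and that $xa,yb$ attach
different passes of $T'$. Treating $W$ as the point $0$ gives
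\[
\ell(T')-\ell(T_Q)\ge\sum\Delta(v,w)-O(k\tau),
\]
where the sum is over the pairs of neighbors of the deleted passes. By (i), each
term is at most $g$. By \eqref{e.shell}, each pair then contains an outer point.
Now (ii) shows that $\|T_Q\|=j$.

So there are two passes, with neighbors $x,v$ and $y,w$, say. Both are
admissible, and therefore $\Delta(x,v)\le g$ and $\Delta(y,w)\le g$. By
\eqref{e.delta}, the directions of $v$ and $w$ are within $O(\sqrt g)$ of those
of $-x$ and $-y$. The points of $\Sigma$ corresponding to $x,y$ are neither
equal nor antipodal, and $g$ was chosen after $\Sigma$. Thus \eqref{e.delta}
gives $\Delta(y,v)>g$ and $\Delta(v,w)>g$.

Outside $W$, the tour $T'$ consists of two paths, and neither joins $x$ to $v$.
If they join $x$ to $y$ and $v$ to $w$, reconnect them by $xPw$ and the edge
$yv$. If they join $x$ to $w$ and $y$ to $v$, reconnect them by $xPy$ and the
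edge $vw$. The resulting tour $T^*$ regains an edge of $P$ and loses at most
$yb$, so $\|T^*\|\le j$. It is shorter than $T'$ by at least $g-O(k\tau)>0$,
contradicting (i).
\end{proof}

\subsection*{Proof of Theorem \ref{t.local}(a)}
As $\e$ is much smaller than $\tau$, the initial tour makes one pass $P_0$
through $S$, and $P_0$ is listed by the simulator of $H$. If a step removes an
edge inside $S$, then just before it no $2$-exchange gains more than $4\e$. The
same is true of the final tour. By Lemma \ref{l.pin}, at some moment the tour
contains $aP_0b$, for one of the two directions of $P_0$.

From then on, by Lemma \ref{l.inner}, each step either preserves the path from
$a$ to $b$ through $W$ or is an exchange within it. Every exchange within this
path is also an exchange of the tour. So a step of the second kind is exactly
the one that the rule would choose on the path alone, with its ends fixed;
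general position excludes ties. When the algorithm stops, the path has no
improving exchange of at most $k$ edges.

The new simulator runs the rule on $aP_0b$ for each listed $P_0$, in both
directions, and lists the resulting paths through $S$. Comparing two gains
involves at most $4k$ points. With $m'=m-|Y|$, the arity is at most
$\max\{\kappa(m'),4k\}$ and the multiplicity is at most $m^2\lambda(m')$.
Theorem \ref{t.main} applies. \qed

\subsection*{Proof of Theorem \ref{t.local}(b)}
Choose $h$ small in terms of $H$, and then $\e$ much smaller than $h$. Take
$R=2$ and $m=3(K+1)$, construct $\Gamma$ and the $p_i$, and let $\eta$ be
sufficiently small. Let $M$ consist of three clusters $U_+,U_-,U_0$ of $K+1$
points each, within $\eta$ of $he_2$, $-he_2$ and $-e_1$ respectively. To
$Z(M)$ add points on the sphere of radius $\rho+2$, so that each point of that
sphere is within $1$ of $K+1$ of them. This is $Z^+$.

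Consider any one of the five sets $M_i$ in a copy. No candidate edge leaves
$U_+$ or $U_-$. Indeed, a point of a cluster has its $K$ nearest neighbors in
that cluster. A point of some $\Gamma_j$ has them in $\Gamma_j$. Any other point
of $X_n$ is closer to $K$ of the added points than to $M_i$.

Initially there is one pass through each of $U_+$, $U_-$ and $U_+\cup U_-$, by
strict scalefreeness. So the tour has the following property:
\begin{quote}
Exactly two edges leave each of $U_+$ and $U_-$, and some edge joins $U_+$ to
$U_-$.
\end{quote}
A $K$-restricted exchange preserves this. After it, the number of edges leaving
either cluster is positive, even and at most $3$, so it is $2$. If no edge
joined the clusters, each would need a new leaving edge of its own. These would
be two new edges that are not candidates.

Suppose that a tour with this property at all five sets $M_i$ is $h$-tight on
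the copy. Take $i$ from Lemma \ref{l.force}, and move the origin to the center
of $M_i$. Let $Q$ be the pass through $M_i$, with ends $x,y$ and neighbors
$v,w$. The angle bound gives $|v-z|=|v|-z_1+O(\e)$ for $z\in M_i$, where
$z_1=\langle z,e_1\rangle$, and likewise for $w$. To visit $U_0$, the path $Q$
must travel at least $(x_1+1)+(y_1+1)-O(\eta)$ parallel to $e_1$. The edge
joining $U_+$ to $U_-$ has length $2h+O(\eta)$, and contributes only $O(\eta)$
to this travel. Hence
\[
\ell(vQw)\ge|v|+|w|+2+2h-O(\e+\eta).
\]
Visiting the clusters in the order $U_+,U_0,U_-$ costs at most
$|v|+|w|+2+h^2+O(\e+K\eta)$. This rerouting gains more than $h$, a
contradiction. So no reachable tour is $h$-tight on any copy, and Lemma
\ref{l.count} applies. \qed

\section{The need for hypotheses}
\subsection*{Proof of Theorem \ref{t.limits}(a)}
In the model of \cite{FP}, an algorithm sees the distances only through the
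signs of sums with coefficients in $\{0,\pm1\}$. Assuming $\PP=\NP$, we show
that it can find in polynomial time a shortest tour, or a shortest Hamilton path
with given ends. This suffices: the exact solver is then scalefree in the sense
of \cite{FP}, with an empty gadget and one listed path for each pair of ends.
The method is the inference argument of Kane, Lovett, Moran and Zhang
\cite{KLMZ}, in the form given for optimization by Cohen-Addad et al.\
\cite{CA}. We only need to make it efficient and deterministic; for the latter,
compare \cite{KLM}.

Let $F\subseteq\{0,1\}^N$ be the set of incidence vectors of the tours or paths
in question. We can compare the lengths of any two members of $F$. For a
sequence $y=(y_1,\dots,y_r)$ in $F$, put
\[
\mathcal K(y)=y_1+\operatorname{cone}(y_2-y_1,\dots,y_r-y_{r-1}).
\]
If $y$ is sorted by increasing length, then no member of $F\cap\mathcal K(y)$ is
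shorter than $y_1$.

Every sequence has a subsequence, with the same first term and at most
$r_0=O(N\log N)$ terms, whose cone $\mathcal K$ contains the whole sequence. To
see this, scan the sequence and keep each term that is outside the cone of the
terms already kept. Suppose that we keep $y_1,\dots,y_{r+1}$, with
$2^r>(2r+1)^N$. Then two subset sums of the differences $b_i=y_{i+1}-y_i$
coincide, so $b_j=\sum_{i<j}\xi_ib_i$ for some $j$ and some $\xi_i\in\{0,\pm1\}$.
But then $y_{j+1}=y_1+\sum_{i<j}(1+\xi_i)b_i$ would not have been kept.

Let $\varnothing\ne E\subseteq F$, and sample $q$ members of $E$ independently
and uniformly. The probability that the cone of some sequence of at most $r0$
samples contains all the samples, but less than half of $E$, is at most
$(q+1)^{r_0}2^{r_0-q}$. This is below $1$ for some $q=O(r_0\log r_0)$. So there
is a $q$-tuple from $E$ such that $\mathcal K(y)$ contains at least half of $E$
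for every ordering $y$ of the tuple.

The algorithm starts with $E=F$. In each round it chooses a $q$-tuple from $E$,
sorts it by length to get $y$, records $y_1$, and deletes $\mathcal K(y)$ from
$E$. Membership in $E$ can be tested in polynomial time by linear programming.
By Stockmeyer's theorem \cite{St}, if $\PP=\NP$ then the size of such a set can
be estimated within a factor $1.1$ in deterministic polynomial time. Call a
tuple \emph{good} if, for every ordering $y$, the estimate of
$|E\setminus\mathcal K(y)|$ is at most $0.61$ times the estimate of $|E|$. Good
tuples exist, by the previous paragraph. Goodness is in $\mathrm{coNP}=\PP$, so
one can be found in polynomial time. Using it multiplies $|E|$ by at most
$3/4$. After $O(N)$ rounds $E$ is empty, and the shortest recorded vector is
optimal. \qed

\subsection*{Proof of Theorem \ref{t.limits}(b)}
Let $\alpha=1/(20d)$ and $q=\lfloor n^{1-\alpha}\rfloor$. Call the segment
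formed by the last $q$ input points the \emph{reserve}. Apply the dissection
algorithm (\cite{Karp}; see \cite[Section 1]{FP}) to the unordered set of the
other points. Use cells of volume a large multiple of $\log n$, patched along a
Hamilton cycle of adjacent cells. W.h.p.\ this gives, in polynomial time, a tour
$v_1,\dots,v_{n-q}$ of length at most $(1+o(1))\OPT$, all of whose edges are
shorter than $\log n$. Let $v_1$ be the first input point.

Before step $j$, for $1\le j\le n-2q$, the current tour consists of
$v_1,\dots,v_j$, then an ordering $\pi_j$ of $\{v_{j+1},\dots,v_{n-q}\}$, and
then the reserve. If $v_{j+1}$ is first in $\pi_j$, we do nothing. Otherwise we
reverse the initial segment of $\pi_j$ that ends at $v_{j+1}$. Given the $v_i$,
the ordering $\pi_1$ is uniform. For each position of $v_{j+1}$, the map
$\pi_j\mapsto\pi_{j+1}$ is a bijection, so every $\pi_j$ is uniform.

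Let $a$ and $b$ be the successors of $v_j$ and $v_{j+1}$. The reversal gains at
least $\Delta_{v_j}(a,b)-2\log n$. Call it \emph{bad} if it is not improving. By
\eqref{e.delta}, a bad reversal has $a$ or $b$ within $\sqrt t$ of $v_j$, or
else $b$ in a cone of angle $O(t^{-1/4}\sqrt{\log n})$ determined by $v_j$ and
$a$. W.h.p.\ every unit cube holds $O(\log n)$ points, and then every such ball
or cone holds $O(n^{1-4\alpha})$ points. The point $v_{j+1}$ is last in $\pi_j$
with probability at most $1/q$. Given that it is neither first nor last, $(a,b)$
is a uniform pair of distinct other points of $\pi_j$. So each step is bad with
probability $O(n^{-3\alpha})$, and w.h.p.\ there are $o(q)$ bad steps.

The reserve pays for these. W.h.p.\ it starts with $\Omega(q)$ edges of length
at least $t/4$. Among any sufficiently large constant number of such edges, two
have their tails within $t/20$ of each other, and their heads within $t/20$ of
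each other. The $2$-exchange on them acts inside the reserve, uses up two such
edges, and gains at least $2t/5>2\log n$. We combine each bad reversal with one
such exchange, and obtain an improving exchange of at most four edges.

At the end, the tour consists of a path of length at most $(1+o(1))\OPT$ and a
segment of at most $2q$ points. Make $2$-exchanges of gain at least $1$ inside
that segment for as long as possible; this takes polynomially many steps. By the
same pigeonhole argument (compare \cite{CKT}), for each $s\ge1$ the segment then
has $O((t/s)^d)$ edges of length in $[s,2s)$. Summing over powers of two bounds
its length by $O(tq^{1-1/d})=o(n)$. The two edges that attach it have length
$O(t)$. So the tour has length $(1+o(1))\OPT$, as does any local optimum reached
from it. \qed

\section{Further work}
Theorem \ref{t.local} does not cover every variant of these heuristics. For
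$k\ge3$, does part (a) hold for the rule that always takes the best exchange of
at most $k$ edges, with no priority for smaller ones? Lemma \ref{l.inner} uses
that priority to keep long edges away from the cluster. We also do not know
whether $2$-opt from a random tour is asymptotically suboptimal under best or
random improvement. By Theorem \ref{t.limits}(b), the corresponding statement
for $k\ge4$ can only be proved by using the pivot rule. Finally, Lin--Kernighan
without neighbor lists, or with non-sequential perturbations, remains open.

\end{document}
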